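\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Quantization of up to homotopy Poisson actions by flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Severa's theorem that an up to homotopy Poisson
action can be quantized to an up to homotopy action of a Lie algebra and, if
the classical action integrates, of the 1-connected group $G$. The first action
comes from a direct substitution into a formality morphism. The second is a
subalgebra of an ordinary crossed product, defined by a linear differential
equation. The proof rests on the formality theorem for a single manifold and on
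$H^1(G)=H^2(G)=0$.
\end{abstract}

\maketitle

\v Severa proved in \cite[Proposition 5.2]{S3} that an up to homotopy action of
a Lie algebra $\g$ on a formal Poisson manifold $M$ survives quantization. If
its classical limit integrates to the 1-connected group $G$, he also obtained
an up to homotopy action of $G$ on the quantized algebra. His proof converts
the action to an invariant Hamiltonian family over $G$ and then calls on two
substantial tools. One is a refinement of the formality theorem that is natural
and local with respect to a family of connections on $M$ (\cite{K2},
\cite[Proposition 4.1]{S2}). The other produces an algebroid from the quantized
family by means of non-abelian holonomy over disks \cite{K2,S1}.

We prove the same theorem (Proposition \ref{pro:main}) with neither of them.
The first tool is unnecessary because $\g^*$ generates a nilpotent ideal in
$\bigwedge\g^*$, so that the ordinary formality morphism already converges on
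the action. For a true Poisson action the resulting series were written down by
Sharygin \cite[\S3.1]{Sh}. The second tool is replaced by two inductions on the
power of $\hbar$, each step of which takes a primitive of a closed form on $G$.
These inductions are borrowed from Fedosov \cite{F} (see also \cite{CFT}), and
we use them to extend \'E.~Cartan's construction of central extensions of $G$
(see \cite{N}) to a non-commutative kernel.

\section{Up to homotopy actions and the Maurer-Cartan equation}\label{sec:def}

We follow the terminology of \cite{S3}. Let $\g$ be a finite-dimensional real
Lie algebra, with a basis $e_i$ and dual basis $\theta^i$. Let $A$ be either a
Poisson algebra or an associative algebra, the latter being a Lie algebra under
the commutator. An \emph{up to homotopy action} of $\g$ on $A$ is a Lie algebra
extension of $\g$ by $A$, all of whose elements act on $A$ by derivations of
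the product. It is called a \emph{$\g$-HPA} in the Poisson case and a
\emph{$\g$-HAA} in the associative case. For a group $G$, a \emph{$G$-HAA} on
an associative algebra $A$ is a $G$-graded algebra $\bigoplus_{g\in G}A_g$ with
$A_e\cong A$ and with an invertible element in each $A_g$.

Let us split an extension as a vector space to $\g\oplus A$ and write its
bracket as
\[
[u,v]=[u,v]_\g+\gamma^2(u,v),\qquad [u,f]=\gamma^1(u)f
\qquad(u,v\in\g,\ f\in A).
\]
The axioms of an up to homotopy action then read:
\begin{enumerate}
\item[(i)] each $\gamma^1(u)$ is a derivation of the product and of the bracket
of $A$;
\item[(ii)] $[\gamma^1(u),\gamma^1(v)]-\gamma^1([u,v]_\g)=\ad\gamma^2(u,v)$;
\item[(iii)] the cyclic sum of
$\gamma^1(u)\gamma^2(v,w)+\gamma^2(u,[v,w]_\g)$ vanishes.
\end{enumerate}

Let $L$ and $D$ be the differential graded Lie algebras (DGLAs) of multivector
fields and of polydifferential operators on $M$, with functions in degree $-1$.
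We shall take $A=C^\infty(M)[[\hbar]]$, either with a Poisson bivector
$\gamma^0\in\hbar L^1[[\hbar]]$, or with a $*$-product
$ff'+\gamma^0(f,f')$, $\gamma^0\in\hbar D^1[[\hbar]]$. In both cases our
convention is $\ad f=[\gamma^0,f]$. Put
\[
\gamma^1=\sum_i\theta^i\otimes\gamma^1(e_i),\qquad
\gamma^2=-\sum_{i<j}\theta^i\theta^j\otimes\gamma^2(e_i,e_j),\qquad
\gamma=\gamma^0+\gamma^1+\gamma^2 .
\]
This $\gamma$ has degree 1 in $\bigwedge\g^*\otimes L[[\hbar]]$ or in
$\bigwedge\g^*\otimes D[[\hbar]]$. The Maurer-Cartan (MC) equation
$d\gamma+[\gamma,\gamma]/2=0$ has four components, of degrees $0,1,2,3$ in
$\bigwedge\g^*$. The first is the Jacobi identity or the associativity of $A$,
and the other three are (i), (ii) and (iii).

A solution $\sigma$ in $\bigwedge\g^*\otimes L[[\hbar]]$ with
$\sigma^0=O(\hbar)$ is what \cite{S3} calls a \emph{formally good} $\g$-HPA.
Nothing is assumed about the constant terms of $\sigma^1$ and $\sigma^2$. By
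(ii), the constant term $\rho$ of $\sigma^1$ is an action of $\g$ on $M$.

\section{Quantization to an up to homotopy action of the Lie algebra}
\label{sec:alg}

We use the formality theorem in its original form \cite[4.6.2]{K1}:
\emph{there is an $L_\infty$-morphism $U=(U_1,U_2,\dots)$ from $L$ to $D$ whose
linear term $U_1$ is the Hochschild-Kostant-Rosenberg quasi-isomorphism.} In
particular, $U_1$ is the identity on functions and on vector fields.

For vector fields $X,Y$, the element $U_2(X,Y)$ is a function, and we normalize
$U$ so that
\begin{equation}\label{eq:norm}
U_2(X,Y)=0 .
\end{equation}
Kontsevich's morphism for $\mathbb{R}^n$ has this property, and Lemma
\ref{lem:norm} below arranges it on any $M$. It serves only to get the constant
term of $\tau^2$ right in (\ref{eq:limit}).

Let $\sigma$ be a formally good $\g$-HPA. We extend $U$ multilinearly over the
commutative differential graded algebra $\bigwedge\g^*[[\hbar]]$ and define the
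\emph{quantization} of $\sigma$ by the usual formula
\begin{equation}\label{eq:tau}
\tau=\sum_{n\geq1}\frac1{n!}\,U_n(\sigma,\dots,\sigma).
\end{equation}
This makes sense even when $\rho\neq0$. Indeed, the coefficients of $\sigma$
lie in the differential ideal $I\subset\bigwedge\g^*[[\hbar]]$ generated by
$\hbar$ and $\g^*$, and $I$ is nilpotent modulo every power of $\hbar$. Hence
the sum is finite modulo every power of $\hbar$. An $L_\infty$-morphism takes
MC elements with coefficients in a nilpotent differential ideal to MC elements,
so $\tau$ solves the MC equation in $\bigwedge\g^*\otimes D[[\hbar]]$.

The component $\tau^0=\sum U_n(\sigma^0,\dots,\sigma^0)/n!$ gives the
$*$-product that $U$ assigns to $\sigma^0$. From now on $A$ denotes
$C^\infty(M)[[\hbar]]$ with this product. Like any formal deformation of a
unital algebra it has a unit, which we write as $1$ and which reduces to the
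constant function $1$. By Section \ref{sec:def}, $\tau$ is a $\g$-HAA on $A$.

Modulo $\hbar$ we have $\sigma\equiv\rho+\sigma^2$, and $\tau$ has no terms of
degree above 2 in $\bigwedge\g^*$. Therefore
$\tau\equiv U_1(\rho+\sigma^2)+U_2(\rho,\rho)/2$, and (\ref{eq:norm}) gives
\begin{equation}\label{eq:limit}
\tau^1\equiv\rho,\qquad\tau^2\equiv\sigma^2\pmod\hbar .
\end{equation}
So the quantum and the classical extension coincide at $\hbar=0$.

It remains to justify the normalization (for local morphisms compare \cite{H}).

\begin{lem}\label{lem:norm}
The morphism $U$ can be chosen to satisfy (\ref{eq:norm}).
\end{lem}

To see it we use the familiar automorphism $\iota$ of $D$ that comes from
passing to the opposite algebra: on $D^k$ it reverses the order of the
arguments and multiplies by $(-1)^{k(k-1)/2}$. Let $\iota$ act on $L^k$ by
$(-1)^k$. Start with any $U$ and put $U'=\iota U\iota$. Then $U'_1=U_1$ and
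$U'_2(X,Y)=-U_2(X,Y)$. Subtracting the quadratic $L_\infty$-identities for $U$
and $U'$, we find that $U_2-U_2'$ takes values in cocycles. It thus defines a
bilinear map $\kappa$ with values in $H(D)=L$, and $\kappa(X,Y)=2U_2(X,Y)$.
Subtracting the cubic identities and passing to cohomology, we find that
$\kappa$ is a Chevalley-Eilenberg cocycle of $L$. As $L$ has zero differential,
this means that $\kappa$ defines a degree-0 coderivation of $S(L[1])$ commuting
with the codifferential. This coderivation lowers the length of words, so
$\exp(-\kappa/2)$ is a well defined $L_\infty$-automorphism of $L$. The
morphism $U\circ\exp(-\kappa/2)$ has linear term $U_1$ and quadratic term
$U_2-U_1\kappa/2$, which vanishes on vector fields.\qed

\section{Flat connections over the group}\label{sec:flat}

Let $G$ be the 1-connected group with Lie algebra $\g$, and assume that $\rho$
integrates to an action of $G$ on $M$. That is, the operators
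$T_xf=f\circ x^{-1}$ ($x\in G$) satisfy
$\frac{d}{dt}\big|_{0}T_{\exp tu}=\rho(u)$.

We view elements of $\g$ and $\g^*$ as left-invariant vector fields and 1-forms
on $G$. Let
\[
\Omega={\textstyle\bigwedge}\g^*\otimes C^\infty(G\times M)[[\hbar]]
\]
be the algebra of $A$-valued differential forms on $G$. Its product, written as
juxtaposition, combines the wedge product on $G$ with the $*$-product on $M$.
The quotient $\Omega_0=\Omega/\hbar\Omega$ is graded commutative, so all graded
commutators in $\Omega$ are $O(\hbar)$. We identify $\Omega_0$, as a vector
space, with the forms independent of $\hbar$. With $d$ the de Rham differential
of $G$, put
\[
\nabla=d+\sum_i\theta^i\,\tau^1(e_i),\qquad
F=\sum_{i<j}\theta^i\theta^j\,\tau^2(e_i,e_j)\in\Omega^2 .
\]
Condition (i) says that $\nabla$ is a graded derivation of $\Omega$, while (ii)
and (iii) say that
\begin{equation}\label{eq:curv}
\nabla^2=[F,\cdot\,],\qquad\nabla F=0 .
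\end{equation}

On $\Omega_0$ the operator $\nabla$ induces
$\nabla_0=d+\sum\theta^i\rho(e_i)$. The substitution
$\omega(x)\mapsto T_x\omega(x)$ turns $\nabla_0$ into $d$, and it doesn't
change the values at the unit $e\in G$. Since $G$ is connected and
$H^1(G,\mathbb{R})=H^2(G,\mathbb{R})=0$, we get the following two facts about
$\Omega_0$:\footnote{The points of $M$ are just parameters here, and primitives
can be taken smooth in parameters. For 1-forms one integrates along paths from
$e$. For 2-forms one retracts $G$ to a maximal compact subgroup $K$, which is
1-connected, hence semisimple, so that $H^2(K,\mathbb{R})=0$ by Whitehead's
lemma. The homotopy operator of the retraction and the Green operator of $K$
give a primitive depending linearly and $C^\infty$-continuously on the form.
Subtracting an exact 1-form makes this primitive vanish at $e$.}
\begin{enumerate}
\item[(P1)] a $\nabla_0$-closed 1-form has a unique primitive with any given
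value in $C^\infty(M)$ at $e$;
\item[(P2)] a $\nabla_0$-closed 2-form has a primitive vanishing at $e$.
\end{enumerate}

Let us call $a\in\Omega^1$ \emph{flat} if the 2-form
\[
R(a)=F+\nabla a+a^2
\]
is zero. Fact (P2) provides flat forms, and (P1) compares any two of them.

\begin{lem}\label{lem:flat}
There is a flat $a\in\Omega^1$ vanishing at $e$.
\end{lem}

For any $a\in\Omega^1$, (\ref{eq:curv}) gives the Bianchi identity
\[
\nabla R(a)=[F,a]+[\nabla a,a]=[R(a),a].
\]
Suppose that $R(a)=\hbar^kr+O(\hbar^{k+1})$ with $r\in\Omega^2_0$ and $k\geq0$.
The commutator on the right is then $O(\hbar^{k+1})$, so $\nabla_0r=0$. By (P2)
there is $b\in\Omega_0^1$, vanishing at $e$, with $\nabla_0b=-r$. Since
commutators are $O(\hbar)$,
\[
R(a+\hbar^kb)=R(a)+\hbar^k\nabla b+\hbar^k[a,b]+\hbar^{2k}[b,b]/2
=O(\hbar^{k+1}).
\]
We start with $a=0$, $k=0$ and add up the successive corrections.\qed

\medskip

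For flat $a$ and $a'$ consider the space of \emph{flat sections}
\[
H(a,a')=\{f\in\Omega^0\mid\nabla f+af-fa'=0\}.
\]
The Leibniz rule shows that
\begin{equation}\label{eq:comp}
H(a,a')\,H(a',a'')\subset H(a,a''),
\end{equation}
and that if $f\in H(a,a')$ is invertible in $\Omega^0$ then
$f^{-1}\in H(a',a)$.

\begin{lem}\label{lem:sec}
If $a$ and $a'$ are flat, the evaluation $H(a,a')\to A$, $f\mapsto f(e)$, is a
bijection. The flat section with $f(e)=1$ is invertible in $\Omega^0$.
\end{lem}

Put $\delta\omega=\nabla\omega+a\omega-(-1)^{\deg\omega}\omega a'$. For
$f\in\Omega^0$ we get from (\ref{eq:curv})
\[
\delta^2f=R(a)f-fR(a')=0 .
\]
The reduction of $R(a)-R(a')=0$ modulo $\hbar$ says that $a-a'$ is
$\nabla_0$-closed in $\Omega_0$. By (P1) it is equal there to $\nabla_0\varphi$
with $\varphi(e)=0$. Hence $\delta$ induces on $\Omega_0$ the operator
\[
\delta_0=\nabla_0+(\nabla_0\varphi)\wedge{}
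=\exp(-\varphi)\circ\nabla_0\circ\exp(\varphi),
\]
and so (P1) holds for $\delta_0$ as well.

Given $z=\sum\hbar^kz_k\in A$, we now solve $\delta f=0$, $f(e)=z$ for
$f=\sum\hbar^kf_k$. Suppose that $f_0,\dots,f_{k-1}$ have been found, with
\[
\delta(f_0+\dots+\hbar^{k-1}f_{k-1})=\hbar^kr+O(\hbar^{k+1}),
\qquad r\in\Omega_0^1
\]
(for $k=0$ the sum is empty and $r=0$). From $\delta^2=0$ we get
$\delta_0r=0$. The conditions on $f_k$ are $\delta_0f_k=-r$ and $f_k(e)=z_k$,
and by (P1) they have exactly one solution. This proves bijectivity. If $z=1$
then $f_0=\exp(-\varphi)$, so $f$ is invertible modulo $\hbar$ and therefore
invertible.\qed

\section{The up to homotopy action of the group inside a crossed product}
\label{sec:grp}

The group $G$ acts on the algebra $\Omega$ by left translations of $G$, leaving
$M$ alone: $(g\cdot f)(x)=f(g^{-1}x)$ and $g\cdot\theta^i=\theta^i$. This is a
true action, so we have the crossed product
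$\bigoplus_{g\in G}\Omega^0\otimes g$, where
\[
(f\otimes g)(f'\otimes h)=f\,(g\cdot f')\otimes gh .
\]
Fix $a$ as in Lemma \ref{lem:flat}. Both $\nabla$ and $F$ are $G$-invariant,
hence every $g\cdot a$ is flat. We define
\[
A_g=H(a,g\cdot a)\otimes g,\qquad A_G=\bigoplus_{g\in G}A_g .
\]

This is the required $G$-HAA. First,
$g\cdot H(a,h\cdot a)=H(g\cdot a,gh\cdot a)$, so $A_gA_h\subset A_{gh}$ by
(\ref{eq:comp}). Second, evaluation at $e$ is multiplicative on $A_e$, so it is
an algebra isomorphism $A_e\cong A$ by Lemma \ref{lem:sec}. Third, let $w_g$ be
the element of $H(a,g\cdot a)$ with $w_g(e)=1$. By the same lemma,
$\br g=w_g\otimes g\in A_g$ has the inverse
$(g^{-1}\cdot w_g^{-1})\otimes g^{-1}\in A_{g^{-1}}$.

Let us also check that $A_G$ is smooth and that its derivative is $\tau$. In
the trivialization by the $\br g$'s, the product of $A_G$ is given by the
automorphisms $\alpha_g(z)=\br g z\br g^{-1}$ of $A$ and by the elements
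$c(g,h)=\br g\br h\br{gh}^{-1}$ of $A$. Write $\tilde z\in H(a,a)$ for the flat
section with $\tilde z(e)=z$. If we evaluate the equalities
$\br gz=\alpha_g(z)\br g$ and $\br g\br h=c(g,h)\br{gh}$ at $e$, we get
\begin{equation}\label{eq:ac}
\alpha_g(z)=\tilde z(g^{-1}),\qquad c(g,h)=w_h(g^{-1}).
\end{equation}
The primitives in (P1) depend smoothly on parameters, so by the recursion in
Lemma \ref{lem:sec} the coefficients of $w_h(x)$ are smooth functions on
$G\times G\times M$. Thus $\alpha$ and $c$ are smooth. Modulo $\hbar$ we have
$\nabla_0\tilde z=0$, i.e.\ $T_x\tilde z(x)\equiv z$, and so
$\alpha_g\equiv T_g$.

Let $a_u\in\Omega^0$ be the value of $a$ on the left-invariant vector field
$u$. Since $a_u(e)=0$ and $\tau^1(u)1=0$, the equations for $\tilde z$ and
$w_h$ give
\[
(u\tilde z)(e)=-\tau^1(u)z,\qquad(uw_h)(e)=a_u(h^{-1}).
\]
By (\ref{eq:ac}), the first of these means that
\begin{equation}\label{eq:d1}
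\partial_t\big|_{0}\,\alpha_{\exp tu}=\tau^1(u).
\end{equation}
The second gives $\partial_s|_0\,c(\exp su,h)=-a_u(h^{-1})$, and hence
$\partial_s\partial_t|_0\,c(\exp su,\exp tv)=(va_u)(e)$. Finally, the equation
$R(a)=0$ at the point $e$ reads $\tau^2(u,v)=(va_u-ua_v)(e)$. Therefore
\begin{equation}\label{eq:d2}
\partial_s\partial_t\big|_{0}\,
\bigl(c(\exp su,\exp tv)-c(\exp tv,\exp su)\bigr)=\tau^2(u,v).
\end{equation}

We have now proved the whole theorem.

\begin{prop}[\v Severa]\label{pro:main}
Let $\sigma$ be any formally good $\g$-HPA on $M$, and let $\rho$ be the
constant term of $\sigma^1$.
\begin{enumerate}
\item Formula (\ref{eq:tau}) quantizes $\sigma$ to a $\g$-HAA $\tau$ on the
algebra $A$ quantizing $(M,\sigma^0)$, and $\tau\equiv\sigma$ modulo $\hbar$.
\item Suppose that $\rho$ integrates to an action of the 1-connected group $G$.
Then $A_G$ is a smooth $G$-HAA on $A$. Its automorphisms $\alpha_g$ deform the
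action of $G$ on $C^\infty(M)$, and it integrates $\tau$ in the sense of
(\ref{eq:d1}) and (\ref{eq:d2}).
\end{enumerate}
\end{prop}

\section{Choices and related constructions; Loose ends}

The remarks in this section are not used in the proof. The algebra $A_G$
depends only on $\tau$, up to a canonical isomorphism. If $a'$ is another flat
form and $w\in H(a',a)$ has $w(e)=1$, then conjugation by $w\otimes e$ maps
$H(a,g\cdot a)\otimes g$ onto $H(a',g\cdot a')\otimes g$.

The passage from $\sigma$ to $\tau$ loses no information. If we filter our two
DGLAs by the powers of the ideal $I$, then $U_1$ is a quasi-isomorphism on each
step of the filtration. A filtered $L_\infty$-morphism of complete DGLAs with
this property is bijective on gauge classes of MC elements \cite{DR}. The gauge
transformations here are generated by changes of the splitting of the
extension, together with formal diffeomorphisms on the classical side and
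equivalences of $*$-products on the quantum side.

When $M$ is a point, $F$ is a closed invariant 2-form on $G$, $-a$ is its
primitive, and $\log w_g$ is a primitive of $g\cdot a-a$. This is Cartan's
construction mentioned at the beginning. Untwisting a twisted action by passing
to functions on $G$ is in the spirit of the stabilization trick of Packer and
Raeburn \cite{PR}. The use of $H^1=0$ to trivialize flat formal connections on
families of $*$-products appears in \cite{AMS}. On the level of Lie algebras,
Gao \cite{G} has recently treated symplectic actions by Fedosov's method, and
Corr\^ea and Noja \cite{CN} study the obstructions that arise for Poisson
families when the $*$-product is prescribed in advance.

We haven't compared our $\tau$ with the particular solution that \cite{S3}
obtains from a family of connections. The question raised there about Lie
bialgebras and Hopf-Galois extensions is also left untouched.

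\begin{thebibliography}{AMS}

\bibitem[AMS]{AMS} J.~E.~Andersen, P.~Masulli, F.~Sch\"atz, \emph{Formal
connections for families of star products}, Comm. Math. Phys. 342 (2016);
arXiv:1410.1641.

\bibitem[CFT]{CFT} A.~S.~Cattaneo, G.~Felder, L.~Tomassini, \emph{From local to
global deformation quantization of Poisson manifolds}, Duke Math. J. 115
(2002), 329--352.

\bibitem[CN]{CN} M.~Corr\^ea, S.~Noja, \emph{Hamiltonian unfoldings and quantum
obstructions}, arXiv:2607.05918.

\bibitem[DR]{DR} V.~A.~Dolgushev, C.~L.~Rogers, \emph{A version of the
Goldman-Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430
(2015), 260--302.

\bibitem[F]{F} B.~V.~Fedosov, \emph{A simple geometrical construction of
deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

\bibitem[G]{G} H.~Gao, \emph{Deformation quantization of symplectic vector
fields}, arXiv:2602.10988.

\bibitem[H]{H} G.~Halbout, \emph{Formality theorems: from associators to a
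global formulation}, Ann. Math. Blaise Pascal 13 (2006), 313--348.

\bibitem[K1]{K1} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003), 157--216; arXiv:q-alg/9709040.

\bibitem[K2]{K2} M.~Kontsevich, \emph{Deformation quantization of algebraic
varieties}, Lett. Math. Phys. 56 (2001), 271--294.

\bibitem[N]{N} K.-H.~Neeb, \emph{Central extensions of infinite-dimensional Lie
groups}, Ann. Inst. Fourier 52 (2002), 1365--1442.

\bibitem[PR]{PR} J.~A.~Packer, I.~Raeburn, \emph{Twisted crossed products of
$C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989), 293--311.

\bibitem[S1]{S1} P.~\v Severa, \emph{Quantization of Poisson families and of
twisted Poisson structures}, arXiv:math/0205294.

\bibitem[S2]{S2} P.~\v Severa, \emph{On deformation quantization of Dirac
structures}, arXiv:math/0511403.

\bibitem[S3]{S3} P.~\v Severa, \emph{Poisson actions up to homotopy and their
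quantization}, arXiv:math/0601331.

\bibitem[Sh]{Sh} G.~Sharygin, \emph{Deformation quantization and the action of
Poisson vector fields}, Lobachevskii J. Math. 38 (2017); arXiv:1612.02673.

\end{thebibliography}

\end{document}
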